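\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pr}{Pr}
\newcommand{\subs}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}
\title{Eisworth's coloring theorem without walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eisworth's coloring theorem for successors of singular cardinals. It treats all cofinalities at once, uses neither minimal walks nor elementary submodels, and quotes only the existence of scales and Fodor's lemma. A small variation yields Rinot's strengthening of the theorem.
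\end{abstract}

\maketitle

\section{Introduction}

In~\cite{colorsii}, Eisworth showed that the successor of any singular cardinal carries a map that turns large families of small sets into rectangles with stationary sides. The purpose of this paper is to give a simpler proof. The statement uses one piece of his notation.

\begin{definition}
For sets of ordinals $A$ and $B$, let $A\circledast B:=\{\langle\alpha,\beta\rangle\in A\times B:\alpha<\beta\}$. We identify $[A]^2$ with $A\circledast A$.
\end{definition}

\begin{mainthm}[Eisworth]
For every singular cardinal $\mu$ there is a function
\[
D:[\mu^+]^2\rightarrow\mu^+\times\mu^+\times\cf(\mu)
\]
with the following property. Given pairwise disjoint sets $t_\alpha\in[\mu^+]^{<\cf(\mu)}$ for $\alpha<\mu^+$, there are stationary $S,T\subs\mu^+$ such that for all $\langle\alpha^*,\beta^*\rangle\in S\circledast T$ and $\delta<\cf(\mu)$, there are $\alpha<\beta<\mu^+$ for which $D$ has the constant value $\langle\alpha^*,\beta^*,\delta\rangle$ on $t_\alpha\times t_\beta$.
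\end{mainthm}

The proof in~\cite{colorsii} analyzes minimal walks along a generalized $C$-sequence. That sequence is built from one of two club-guessing theorems, according to whether $\cf(\mu)$ is uncountable~\cite{cardarith} or countable~\cite{ideals}. A scale determines where the walks stop, and this is controlled by chains of elementary submodels and a lemma of Baumgartner. Rinot~\cite{rinot} used similar tools to obtain a second transformation which, composed with Eisworth's, gives $S=T$; see the account of Rinot and Zhang in~\cite[\S1]{rz}. That route relies on the Main Theorem, of which we know no proof other than the original one.

We replace each walk by a single step. To every $\beta<\mu^+$ we attach sets of ordinals $H_i(\beta)$ for $i<\cf(\mu)$, each of size less than $\mu$. A scale assigns a triple $\langle i,j,\delta\rangle$ to each pair $\alpha<\beta$, and $D(\alpha,\beta)=\langle\alpha^*,\beta^*,\delta\rangle$ is computed as follows:
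\begin{quote}
Find the gap $[\eta,\beta^*)$ of $H_j(\beta)$ at $\alpha$, and let $\alpha^*:=\min(H_i(\alpha)\setminus\eta)$.
\end{quote}
This brings two savings. First, walks from different members of $t_\beta$ may have different lengths, which is why~\cite{colorsii} needs a stopping rule. A single step needs none, so only the most basic property of scales is used. Second, the guessing we require involves no closed sets or ladder systems. It is weak enough to be proved from scratch in a few lines, for all cofinalities together.

Several of the ideas come from earlier work. The plan of finding $\beta^*$ first, extracting an ordinal $\eta$ from that computation, and then descending from $\alpha$ toward $\eta$ is Eisworth's~\cite{colorsi,colorsii}. So is the device of preparing $S$ before $T$, so that the second value of $\eta$ exceeds the first. Reading the parameters of both descents from the scale follows Rinot~\cite{rinot}. Lemma~\ref{hulls} is a weak form of the off-center club guessing of~\cite{ideals} (see also~\cite{819}), and its proof is an instance of Shelah's method of accumulating counterexample clubs. Its first two clauses are familiar from transitive covering matrices. Lemma~\ref{Gammalemma} is a form of Shelah's theorem on colorings with $\cf(\mu)$ colors~\cite[Chapter~II, Conclusion~4.1]{cardarith}, and we include a proof. Our contribution is the observation that the sets $H_i(\beta)$ can do the work of the walks, the $C$-sequences and the club-guessing sequences at once.

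Sections~2--5 prove the Main Theorem. Section~6 shows that two steps in place of one give $S=T$.

\section{Background material}

Throughout, $\mu$ is a singular cardinal, $\kappa:=\cf(\mu)$, and $\lambda:=\mu^+$. Clubs and stationary sets are subsets of $\lambda$, and $\sup\emptyset=0$.

\medskip
\noindent{\sf Blocks}
\smallskip

A \emph{block} is a nonempty subset of $\lambda$ of size less than $\kappa$. A \emph{large family} is a set of $\lambda$ pairwise disjoint blocks. If $\cA$ is a large family and $\gamma<\lambda$, then all but at most $\mu$ members of $\cA$ lie entirely above $\gamma$. If a large family is the union of at most $\mu$ subfamilies, then one of them is large.

\medskip
\noindent{\sf Scales}
\smallskip

For ordinal-valued functions on $\kappa$, we write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i<\kappa$.

\begin{fact}[Shelah {\cite[Chapter II, \S1]{cardarith}}]
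There are a strictly increasing sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals above $\kappa$ with supremum $\mu$, and a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod_{i<\kappa}\mu_i$, such that every $g\in\prod_{i<\kappa}\mu_i$ satisfies $g<^*f_\alpha$ for some $\alpha<\lambda$.
\end{fact}

Fix these two sequences. For a block $b$, put $f^-_b(i):=\min\{f_\beta(i):\beta\in b\}$. Since $\kappa$ is regular and $|b|<\kappa$,
\begin{equation}\label{dominate}
g<^*f_\epsilon\ \text{ and }\ \epsilon\leq\min(b)\quad\Longrightarrow\quad g<^*f^-_b.
\end{equation}

\section{The gap lemma}

We first construct the sets $H_i(\beta)$.

\begin{lemma}\label{hulls}
There are sets $H_i(\beta)\subs\beta+1$, for $i<\kappa$ and $\beta<\lambda$, such that:
\begin{enumerate}
\item $\beta\in H_i(\beta)$ and $|H_i(\beta)|\leq\mu_i$;
\item if $\gamma<\beta$, then $H_i(\gamma)\subs H_i(\beta)$ for all sufficiently large $i<\kappa$;
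\item for every club $E$ there is a $\gamma<\lambda$ such that, for every $i<\kappa$, the set $H_i(\gamma)\cap E$ has an element of cofinality greater than $\mu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonzero $x<\lambda$ has cofinality less than $\mu$, so we can fix a surjection $e_x:\mu\rightarrow x$ such that $e_x[\cf(x)]$ is cofinal in $x$. (For successor $x$, this means $e_x(0)=x-1$.) Given a set $\cE$ of at most $\kappa^+$ clubs, let $H^{\cE}_i(\beta)$ be the closure of $\{\beta\}$ under the following operations on nonzero ordinals:
\[
x\mapsto e_x(\xi)\quad(\xi<\mu_i),\qquad\qquad x\mapsto\sup(E\cap x)\quad(E\in\cE).
\]
No operation increases its argument, and $\kappa^+\leq\mu_i$, so $H^{\cE}_i(\beta)\subs\beta+1$ and (1) holds. If $\gamma=e_\beta(\xi)$ and $\xi<\mu_i$, then $\gamma\in H^{\cE}_i(\beta)$, and hence $H^{\cE}_i(\gamma)\subs H^{\cE}_i(\beta)$. This gives~(2). It remains to find an $\cE$ for which (3) holds.

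Suppose there is none. By recursion on $\zeta<\kappa^+$, choose a club $E_\zeta$ witnessing the failure of (3) for $\cE_\zeta:=\{E_{\zeta'}:\zeta'<\zeta\}$. Let $\cE:=\{E_\zeta:\zeta<\kappa^+\}$. Then $E^*:=\bigcap\cE$ is a club, so we can fix $\gamma<\lambda$ with $|E^*\cap\gamma|=\mu$.

For each $i<\kappa$, use (1) to pick $\nu_i\in E^*\cap\gamma$ outside $H^{\cE}_i(\gamma)$, and let
\[
\sigma_i:=\min(H^{\cE}_i(\gamma)\setminus\nu_i).
\]
The interval $[\nu_i,\sigma_i)$ is nonempty and disjoint from $H^{\cE}_i(\gamma)$, so no operation takes $\sigma_i$ into it. In particular $e_{\sigma_i}[\mu_i]$ is not cofinal in $\sigma_i$, and therefore $\cf(\sigma_i)>\mu_i$. Likewise, for $E\in\cE$ the ordinal $\sup(E\cap\sigma_i)$ is at least $\nu_i$, so it must equal $\sigma_i$. Therefore $\sigma_i\in E^*$.

Each $\sigma_i$ is obtained from $\gamma$ by finitely many operations, so at most $\kappa$ of the clubs are used in generating all of them. Thus there is a single $\zeta<\kappa^+$ such that $\sigma_i\in H^{\cE_\zeta}_i(\gamma)$ for every $i<\kappa$. Since $\sigma_i\in E_\zeta$ and $\cf(\sigma_i)>\mu_i$, this contradicts the choice of $E_\zeta$.
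\end{proof}

Fix sets as in Lemma~\ref{hulls}. For $i<\kappa$ and $x\leq\beta<\lambda$, define the lower and upper ends of the (possibly empty) gap of $H_i(\beta)$ at $x$ by
\[
\ell_i(x,\beta):=\sup\{y+1:y\in H_i(\beta)\cap x\},\qquad
u_i(x,\beta):=\min(H_i(\beta)\setminus x).
\]
We always have $\ell_i(x,\beta)\leq x\leq u_i(x,\beta)\leq\beta$. The next lemma finds many blocks whose elements all have a gap with the same upper end.

\begin{lemma}[Gap lemma]\label{gap}
Let $\cA$ be a large family and let $\xi<\lambda$. There are $i<\kappa$, an ordinal $\eta$ with $\xi<\eta<\lambda$, a stationary $S\subs\lambda\setminus\eta$, and large families $\cA_\sigma\subs\cA$ for $\sigma\in S$, such that whenever $\alpha\in a\in\cA_\sigma$, we have $\sigma\leq\alpha$ and
\begin{equation}\label{gapeq}
u_i(x,\alpha)=\sigma\quad\text{and}\quad\xi<\ell_i(x,\alpha)\leq\eta\qquad\text{for all }x\in[\eta,\sigma].
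\end{equation}
\end{lemma}

\begin{proof}
For $i<\kappa$ and $\xi<\eta<\sigma<\lambda$, let $\cA(i,\eta,\sigma)$ consist of those $a\in\cA$ such that, for every $\alpha\in a$,
\[
\xi,\sigma\in H_i(\alpha)\quad\text{and}\quad H_i(\alpha)\cap[\eta,\sigma)=\emptyset.
\]
These conditions imply $\sigma\leq\alpha$ and (\ref{gapeq}). Let $W$ be the set of $\sigma<\lambda$ such that $\cA(i,\eta,\sigma)$ is large for some $i$ and $\eta$. It suffices to show that $W$ is stationary. Indeed, Fodor's lemma then makes $i$ and $\eta$ constant on a stationary $S\subs W$, and we take $\cA_\sigma:=\cA(i,\eta,\sigma)$.

Let $E$ be a club. Applying Lemma~\ref{hulls}(3) to $E\setminus(\xi+1)$, we obtain $\gamma<\lambda$ and, for each $i<\kappa$, an ordinal $\sigma_i\in H_i(\gamma)\cap E$ with $\xi<\sigma_i\leq\gamma$ and $\cf(\sigma_i)>\mu_i$.

Consider any $a\in\cA$ with $\min(a)>\gamma$. As $|a|<\kappa$, Lemma~\ref{hulls}(2) gives a single $i<\kappa$ such that
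\[
\xi,\sigma_i\in H_i(\xi)\cup H_i(\gamma)\subs H_i(\alpha)\quad\text{for all }\alpha\in a.
\]
The set $\bigcup_{\alpha\in a}H_i(\alpha)$ has size at most $\mu_i<\cf(\sigma_i)$, so it misses $[\eta,\sigma_i)$ for some $\eta$ with $\xi<\eta<\sigma_i$. Thus $a\in\cA(i,\eta,\sigma_i)$.

There are $\lambda$ such blocks $a$, and at most $\mu$ pairs $\langle i,\eta\rangle\in\kappa\times\gamma$. Hence some $\cA(i,\eta,\sigma_i)$ is large, and then $\sigma_i\in W\cap E$.
\end{proof}

\section{The $\Gamma$ lemma}

For $\alpha<\beta<\lambda$, let
\[
\Gamma(\alpha,\beta):=\sup\{i<\kappa:f_\beta(i)\leq f_\alpha(i)\},
\]
which is less than $\kappa$ because $f_\alpha<^*f_\beta$. Fix a map $\iota:\kappa\rightarrow\kappa\times\kappa\times\kappa$ taking every value unboundedly often, and put $c:=\iota\circ\Gamma$.

\begin{lemma}\label{Gammalemma}
For every large family $\cA$ there is an ordinal $\epsilon(\cA)<\lambda$ with the following property. If $b$ is a block with $\epsilon(\cA)\leq\min(b)$, and $v\in\kappa\times\kappa\times\kappa$, then some $a\in\cA$ satisfies $a\subs\epsilon(\cA)$ and $c[a\times b]=\{v\}$.
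\end{lemma}

\begin{proof}
Let $X_i:=\{f^-_a(i):a\in\cA\}\subs\mu_i$. We first check that $X_i$ is unbounded in $\mu_i$ for all sufficiently large $i$. Let $g(i):=\sup X_i$ if this is less than $\mu_i$, and $g(i):=0$ otherwise. By (\ref{dominate}) some $a\in\cA$ has $g<^*f^-_a$, and $X_i$ must be unbounded whenever $g(i)<f^-_a(i)$.

For each $i$, choose $\cF_i\subs\cA$ of size at most $\mu_i$ with $X_i=\{f^-_a(i):a\in\cF_i\}$. For $k<\kappa$, define
\[
h(k):=\sup\{f_\alpha(k):\alpha\in a\in\cF_i\text{ for some }i<k\}.
\]
Since $\mu_k$ is regular and exceeds $\kappa$ and every $\mu_i$ with $i<k$, we have $h(k)<\mu_k$. Choose $\epsilon=\epsilon(\cA)<\lambda$ so large that $h<^*f_\epsilon$ and every block in $\bigcup_{i<\kappa}\cF_i$ is a subset of $\epsilon$.

Let $b$ and $v$ be given. By (\ref{dominate}) we have $h<^*f^-_b$. So we can choose $i$ with $\iota(i)=v$ such that $X_i$ is unbounded in $\mu_i$ and $h(k)<f^-_b(k)$ for all $k>i$. As $|b|<\mu_i$, there is an $a\in\cF_i$ with $f^-_a(i)\geq\sup_{\beta\in b}f_\beta(i)$. For $\alpha\in a$ and $\beta\in b$ we now have $\alpha<\epsilon\leq\beta$,
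\[
f_\beta(i)\leq f_\alpha(i),\qquad\text{and}\qquad f_\alpha(k)\leq h(k)<f_\beta(k)\text{ for all }k>i.
\]
Hence $\Gamma(\alpha,\beta)=i$ and $c(\alpha,\beta)=v$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
For $\alpha<\beta<\lambda$, write $c(\alpha,\beta)=\langle i,j,\delta\rangle$ and define
\begin{equation}\label{Ddef}
D(\alpha,\beta):=\bigl\langle\, u_i(\ell_j(\alpha,\beta),\alpha),\ u_j(\alpha,\beta),\ \delta\,\bigr\rangle.
\end{equation}
Then $D$ has the property stated in the Main Theorem.
\end{theorem}

\begin{proof}
The definition makes sense because $\ell_j(\alpha,\beta)\leq\alpha$. Let $\langle t_\alpha:\alpha<\lambda\rangle$ be given. If some $t_\alpha$ is empty the conclusion holds vacuously, so assume that none is. Passing to a subsequence of length $\lambda$, we may also assume that $\min(t_\alpha)$ increases with $\alpha$. Let $\cA:=\{t_\alpha:\alpha<\lambda\}$. It now suffices to realize each required value on a product $a\times b$, where $a,b\in\cA$ and $a$ lies entirely below $b$.

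Apply Lemma~\ref{gap} to $\cA$ twice:
\begin{itemize}
\item first with $\xi=0$, obtaining $i$, $\eta_0$, $S_0$ and $\langle\cA_\sigma:\sigma\in S_0\rangle$;
\item then with $\xi=\eta_0$, obtaining $j$, $\eta_1$, $S_1$ and $\langle\cB_\tau:\tau\in S_1\rangle$.
\end{itemize}
Define
\[
S:=S_0\setminus\eta_1,\qquad
T:=\{\tau\in S_1:\epsilon(\cA_\sigma)\leq\tau\text{ for all }\sigma\in S\cap\tau\}.
\]
Both sets are stationary, since the closure points of $\sigma\mapsto\epsilon(\cA_\sigma)$ form a club.

Let $\langle\alpha^*,\beta^*\rangle\in S\circledast T$ and $\delta<\kappa$. Take any $b\in\cB_{\beta^*}$. As $\epsilon(\cA_{\alpha^*})\leq\beta^*\leq\min(b)$, Lemma~\ref{Gammalemma} provides $a\in\cA_{\alpha^*}$ with $a\subs\beta^*$ and $c[a\times b]=\{\langle i,j,\delta\rangle\}$. For all $\alpha\in a$ and $\beta\in b$,
\[
\eta_0<\eta_1\leq\alpha^*\leq\alpha<\beta^*\leq\beta.
\]
Since $\alpha\in[\eta_1,\beta^*]$ and $b\in\cB_{\beta^*}$, (\ref{gapeq}) gives
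\[
u_j(\alpha,\beta)=\beta^*\quad\text{and}\quad\eta_0<\ell_j(\alpha,\beta)\leq\eta_1.
\]
In particular $\ell_j(\alpha,\beta)\in[\eta_0,\alpha^*]$. Since $a\in\cA_{\alpha^*}$, (\ref{gapeq}) now gives
\[
u_i(\ell_j(\alpha,\beta),\alpha)=\alpha^*.
\]
Therefore $D(\alpha,\beta)=\langle\alpha^*,\beta^*,\delta\rangle$.
\end{proof}

\section{Consequences}

The same lemmas yield the stronger statement that was previously obtained by combining \cite{colorsi,colorsii} with~\cite{rinot}; compare~\cite[\S1]{rz}. We used two stationary sets above because $\ell_j(\alpha,\beta)$ may vary with $\beta\in b$. It stops varying if we first send all of $b$ to a single ordinal. Rinot merges two walks for a similar purpose in~\cite[\S2]{rinot}.

\begin{theorem}[Eisworth, Rinot]\label{square}
The function in the Main Theorem can be chosen so that one may always take $S=T$, and so that $D(\alpha,\beta)=\langle\alpha^*,\beta^*,\delta\rangle$ implies $\alpha^*\leq\alpha<\beta^*\leq\beta$.
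\end{theorem}

\begin{proof}
Given $\alpha<\beta$ with $c(\alpha,\beta)=\langle i,j,\delta\rangle$, compute in turn
\begin{gather*}
\bar\beta:=u_i(\alpha+1,\beta),\qquad\beta^*:=u_j(\alpha+1,\bar\beta),\qquad\eta:=\ell_j(\alpha,\bar\beta),\\
\bar\alpha:=u_i(\eta,\alpha),\qquad\alpha^*:=u_j(\eta,\bar\alpha).
\end{gather*}
Then $\eta\leq\alpha^*\leq\bar\alpha\leq\alpha<\beta^*\leq\bar\beta\leq\beta$. Put $D(\alpha,\beta):=\langle\alpha^*,\beta^*,\delta\rangle$.

Given $\langle t_\alpha:\alpha<\lambda\rangle$, obtain $\cA$, $i$, $\eta_0$, $S_0$ and $\langle\cA_\sigma:\sigma\in S_0\rangle$ as in the proof of Theorem~\ref{main}. This time, make the second application of Lemma~\ref{gap} to the large family $\{\{\sigma\}:\sigma\in S_0\}$, again with $\xi=\eta_0$. We get $j<\kappa$, a stationary set $S_1$, and for each $\sigma\in S_1$ an ordinal $\sigma'\in S_0$ such that $\sigma\in H_j(\sigma')$ and $\ell_j(\sigma,\sigma')>\eta_0$. The ordinals $\ell_j(\sigma,\sigma')$ are bounded in $\lambda$, so after shrinking $S_1$ we may assume they have a constant value $\eta_1$. For $\sigma\in S_1$ it follows that
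\begin{equation}\label{exact}
u_j(x,\sigma')=\sigma\quad\text{and}\quad\ell_j(x,\sigma')=\eta_1\qquad\text{for all }x\in[\eta_1,\sigma].
\end{equation}
Let $S$ be the stationary set $\{\tau\in S_1:\epsilon(\cA_{\sigma'})\leq\tau\text{ for all }\sigma\in S_1\cap\tau\}$.

Given $\sigma<\tau$ in $S$ and $\delta<\kappa$, take any $b\in\cA_{\tau'}$. Lemma~\ref{Gammalemma} provides $a\in\cA_{\sigma'}$ with $a\subs\tau$ and $c[a\times b]=\{\langle i,j,\delta\rangle\}$. For $\alpha\in a$ and $\beta\in b$,
\[
\eta_0<\eta_1\leq\sigma\leq\sigma'\leq\alpha<\tau\leq\tau'\leq\beta.
\]
By (\ref{gapeq}) and (\ref{exact}), the five ordinals computed for this pair are $\bar\beta=\tau'$, $\beta^*=\tau$, $\eta=\eta_1$, $\bar\alpha=\sigma'$ and $\alpha^*=\sigma$. Thus $D(\alpha,\beta)=\langle\sigma,\tau,\delta\rangle$.
\end{proof}

We finish with the principal application. Shelah's principle $\pr_1(\lambda,\lambda,\theta,\kappa)$ asks for a coloring $d:[\lambda]^2\rightarrow\theta$ such that, for every large family $\cA$ and every $\varsigma<\theta$, there are $a,b\in\cA$ with $a$ entirely below $b$ and $d[a\times b]=\{\varsigma\}$. The relation $\lambda\nrightarrow[\lambda]^2_\theta$ asks for this only when $\cA$ consists of singletons.

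\begin{corollary}[Rinot {\cite[Theorem 1]{rinot}}]
If $\mu$ is singular and $\theta\leq\mu^+$, then $\mu^+\nrightarrow[\mu^+]^2_\theta$ is equivalent to $\pr_1(\mu^+,\mu^+,\theta,\cf(\mu))$.
\end{corollary}

\begin{proof}
Only the forward implication needs an argument. Let $d$ witness $\mu^+\nrightarrow[\mu^+]^2_\theta$, so that $d$ takes every value on $[S]^2$ for every stationary $S$. With $D$ as in Theorem~\ref{square}, give the pair $\alpha<\beta$ the color $d(\alpha^*,\beta^*)$, where $D(\alpha,\beta)=\langle\alpha^*,\beta^*,\delta\rangle$. By that theorem, this coloring witnesses $\pr_1(\mu^+,\mu^+,\theta,\cf(\mu))$.
\end{proof}

\end{document}
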